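\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-1}
\begin{document}

\title{Twisting instability of three-dimensional vortex dipole solitons in self-gravitating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the three-dimensional (3D) vortex dipole solitons of a nonuniform rotating self-gravitating fluid, the basic one of which has been regarded as stable on the evidence of simulations. These solitons are shown to have a twisting mode, odd along the rotation axis, which has no planar counterpart and is not generated by a symmetry of the equation. For every velocity, radius and amplitude of the $z$-antisymmetric part, we find an exact solution of the linearized equation in which the twist grows linearly in time. For the basic soliton, all perturbations outside one hyperplane grow without bound. If its dimensionless radius satisfies $\varkappa\ge20$, there is an exponentially growing twisting mode. For every $\varkappa>0$ we also construct nonspherical solitons which are arbitrarily close to the spherical one and exponentially unstable. In both cases we prove orbital instability in the full nonlinear equation. In the limit $\varkappa=0$ the spherical soliton has no exponentially growing mode.
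\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jeans \cite{Jeans}, the formation and survival of localized structures has been a central theme in the theory of self-gravitating media. In a rotating nonuniform medium, slow two-dimensional (2D) disturbances obey the Charney--Hasegawa--Mima equation \cite{Dolotin}. Its best known localized solution is the Larichev--Reznik dipole, or modon \cite{LR}.

Spherical 3D modons were found by Berestov \cite{Berestov} for Rossby waves and by Lashkin \cite{L17} for drift waves in plasmas. Related quasi-geostrophic dipoles were studied by Vi\'udez \cite{Viudez}. Lashkin, Cheremnykh, Ehsan and Batool \cite{LCEB} obtained such solitons for a self-gravitating fluid. Their solution is a basic dipole which may carry a monopole part and a $z$-antisymmetric part. From simulations they concluded that the basic dipole is extremely stable, and that only the added parts destabilize it.

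Analytical results on modon stability are scarce, and Ref.~\cite{LC24} describes the problem as open. Nycander \cite{Nycander} refuted five proposed stability proofs and showed that westward 2D dipoles are unstable (see also Ref.~\cite{Swaters}). The solitons of Ref.~\cite{LCEB} correspond to eastward dipoles, for which an oscillatory instability has been found numerically in one- and two-layer models \cite{Davies,Crowe}. More is known about the planar Lamb dipole in a uniform medium. It is orbitally stable under odd perturbations \cite{Abe} and has no unstable eigenvalue \cite{LSZ}. Its algebraic growth has been traced to motion along the family of dipoles \cite{NV}. We know of no previous proof of stability or instability for a spherical modon.

Our purpose is to show that the basic 3D soliton is unstable. The mechanism is a twisting of its upper half against its lower half, akin to the zigzag instability of columnar vortex pairs \cite{BC}. The soliton is linearly unstable for all values of its parameters. It is exponentially and nonlinearly unstable when it is slow enough, and it is always a limit of exponentially and nonlinearly unstable solitons.

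Section II introduces the solitons and the linearized operator. The twisting mode and its secular growth are obtained in Sec.~III. A criterion for exponential growth is derived in Sec.~IV and applied in Sec.~V. Section VI treats the nonlinear equation, and Sec.~VII sums up. One explicit estimate is proved in the Appendix.

\section{Model Equations}

The long-wavelength equation of Ref.~\cite{LCEB} for the gravitational potential is
\begin{equation}\label{model}
\partial_t\Delta\psi-w\psi_y+\{\psi,\Delta\psi\}=0,
\end{equation}
where $w>0$, $\Delta$ is the Laplacian in $\mathbb R^3$, and $\{f,g\}=f_xg_y-f_yg_x$. A soliton has velocity $u<0$ and radius $a$. We pass to its rest frame and take $a$ and $|u|$ as units. This replaces $w$ by
\[
\varkappa^2=wa^2/|u|.
\]
The solitons of Ref.~\cite{LCEB} with continuous vorticity, that is, without a monopole part, are $\psi_s=(x+\mu z)(f-1)$, where
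\begin{equation}\label{f}
f(r)=\begin{cases}
\dfrac{\varkappa^2}{k^2}\left[\dfrac{j_1(kr)}{rj_1(k)}-1\right],&r\le1,\\[3mm]
1-\dfrac{1+\varkappa r}{(1+\varkappa)r^3}\,e^{-\varkappa(r-1)},&r\ge1,
\end{cases}
\end{equation}
and $j_l$ are the spherical Bessel functions. Put
\[
b=f'(1)=\varkappa+2+\frac1{1+\varkappa},\qquad \tau=\frac{\varkappa^2}{b}.
\]
Continuity of $f'$ gives $kj_1(k)/j_2(k)=-\tau$, or
\begin{equation}\label{match}
kj_3(k)/j_2(k)=5+\tau .
\end{equation}
Let $\Lambda_l$ be the first positive zero of $j_l$, so that $\Lambda_1\approx4.493$, $\Lambda_2\approx5.763$ and $\Lambda_2^2<33.22$. The smallest root of Eq.~(\ref{match}) lies in $(\Lambda_1,\Lambda_2)$, and for it $f'>0$ when $r>0$. The \emph{basic soliton} is the one with this root and $\mu=0$.

Let $V=-k^2$ in the unit ball $B$ and $V=\varkappa^2$ outside. With $\rho^2=x^2+y^2$, the operator $\Delta_5=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$ is the Laplacian on axisymmetric functions in $\mathbb R^5$. One has $\Delta(xG)=x\Delta_5G$ for $G=G(\rho,z)$, and
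\begin{equation}\label{feq}
(-\Delta_5+V)f=\varkappa^2 .
\end{equation}
We write
\[
\Psi=(x+\mu z)f,\quad D=\{\Psi,\cdot\,\},\quad \mathcal H=-\Delta+V,
\]
and $\mathcal H[\phi]=\langle\mathcal H\phi,\phi\rangle$. Norms and products are those of $L^2(\mathbb R^3)$, and a subscript indicates a smaller region.

The operator $D$ is the derivative along a bounded Lipschitz incompressible flow, so it is skew-adjoint. Since
\begin{equation}\label{Df}
Df=ff_y,\qquad Dz=0,
\end{equation}
the flow preserves $B$, and $D$ commutes with $V$. For $\psi=\psi_s+\phi$ and $q=\Delta\phi$, Eq.~(\ref{model}) becomes
\begin{equation}\label{pert}
q_t=Lq-\{\phi,q\},\qquad Lq=-Dq+VD\phi=D\mathcal H\phi .
\end{equation}

We regard $L$ as an operator in $L^2$, with $\nabla\phi=\nabla\Delta^{-1}q\in L^6$. With $q_s=\Delta\psi_s$,
\[
L=L_0+K,\quad L_0=-D+\varkappa^2\partial_y\Delta^{-1},\quad Kq=\{q_s,\phi\}.
\]
The operator $K$ is compact, because $\nabla q_s$ is bounded and decays exponentially.

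The operator $L_0$ is essentially skew-adjoint on the set $\mathcal D$ of $L^2$ functions whose Fourier transform is supported in a spherical shell. Indeed, let $S_n$ be a smooth cutoff to wave numbers between $1/n$ and $n$. Only the term $\{\psi_s,\cdot\,\}$ fails to commute with $S_n$, and the commutator tends strongly to zero by the Friedrichs lemma. Testing $L_0^*v=\pm v$ with $S_n^2v$ therefore gives $v=0$.

Thus $L$ generates a group, and every weak $L^2$ solution of $q_t=Lq$ is $e^{tL}q(0)$. Translation invariance gives $L\nabla q_s=0$.

We shall also need two Poincar\'e inequalities. Let $\chi_l$ be the component of degree $l$ of a decaying function $\chi$ in spherical harmonics. Then
\begin{align}
\|\nabla\chi_l\|^2&\ge\Lambda_{l-1}^2\|\chi_l\|_B^2,&& l\ge2,\label{P1}\\
\|\nabla\chi_l\|^2&\ge\Lambda_{l+1}^2\min_p\|\chi_l-p\|_B^2,&& l=0,1,\label{P2}
\end{align}
where $p$ is a homogeneous polynomial of degree $l$. For Eq.~(\ref{P1}), the extremal function is $j_l(\Lambda r)$ matched to $r^{-l-1}$, which requires $j_{l-1}(\Lambda)=0$. For Eq.~(\ref{P2}), write the radial factor as $r^lG$. The left side is then proportional to $\int_0^\infty G'^2r^{2l+2}dr$, and the Neumann eigenfunctions $r^{-l}j_l(\Lambda r)$ on $(0,1)$ require $j_{l+1}(\Lambda)=0$.

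\section{Twisting mode}

Equation (\ref{feq}) implies $\mathcal H(yf)=\varkappa^2y$. We differentiate this in $z$. No surface term appears, since $f$ vanishes where $V$ jumps. Hence
\begin{equation}\label{zero}
\mathcal H\phi_0=0,\qquad \phi_0=zf_y=yf_z=yz\,f'(r)/r .
\end{equation}
The factor $yz$ is the one obtained by turning each horizontal section of the dipole through an angle proportional to $z$, so we call $\phi_0$ the twisting mode.

This mode is a change of shape. It is odd in $y$, and the only derivative of the soliton with respect to its position or parameters that is odd in $y$ is $(x+\mu z)f_y$. Thus $\phi_0$ is not tangent to the soliton family.

By Eq.~(\ref{Df}), the twisting mode is also a derivative along the flow:
\begin{equation}\label{h}
\phi_0=Dh,\qquad h=z\ln|f| .
\end{equation}
The function $h$ has only logarithmic singularities and decays exponentially, so it lies in every $L^p$ with $p<\infty$.

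Now consider the radial equation
\begin{equation}\label{G}
(-\Delta_5+V)G=V\ln|f| .
\end{equation}
The regular homogeneous solution in $r<1$ is $f+\varkappa^2/k^2$, and the decaying one in $r>1$ is $1-f$. Their logarithmic derivatives at $r=1$ are $k^2b/\varkappa^2$ and $-b$. These never coincide, so the radial kernel is trivial. The essential spectrum is $[\varkappa^2,\infty)$, and therefore Eq.~(\ref{G}) has a unique radial solution with $zG\in H^2(\mathbb R^3)$. It satisfies $\mathcal H(zG)=Vh$. For
\begin{equation}\label{secular}
\phi=zG(r)+t\,yz\,f'(r)/r
\end{equation}
we have $\partial_t\Delta\phi=V\phi_0$ and $D\mathcal H\phi=D(Vh)=V\phi_0$.

\emph{Thus, for every $\varkappa>0$, every $\mu$ and every root of Eq.~(\ref{match}), the function (\ref{secular}) solves the linearized equation exactly. It has finite energy and enstrophy, and its distance from the tangent space of the soliton family grows linearly in time.}

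For the basic soliton, unbounded growth is in fact typical. Here $D$ commutes with the reflections of $x$ and $z$ and anticommutes with that of $y$. Call a function \emph{twisting} if it is even in $x$ and odd in $z$. Let $X_e$ and $X_o$ consist of the real twisting functions in $H^1$ that are even and odd in $y$, respectively. Functions in $X_e$ contain only odd degrees $l$, so Eqs.~(\ref{P1}) and (\ref{P2}) give
\begin{equation}\label{coer}
\min_c\int_B|V|(\chi-cz)^2\,d^3r\le\vartheta\|\nabla\chi\|^2,\quad\chi\in X_e,
\end{equation}
with $\vartheta=k^2/\Lambda_2^2<1$.

Let $P$ be the orthogonal projection on $\ker D$. Outside $B$ we have $Dy=f+x^2f'/r>0$. By the Poincar\'e recurrence theorem, the elements of $\ker D$ vanish there. We shall use the fact that, as $\lambda\to+0$,
\begin{equation}\label{erg}
\lambda(\lambda\pm D)^{-1}v\to0\quad\text{in }L^2\cap L^{6/5}
\end{equation}
if $v\in L^1\cap L^2$ and $Pv=0$. It follows from the spectral theorem and the uniform bound in $L^1$.

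Since $z1_B\in\ker D$, Eq.~(\ref{coer}) shows that
\[
\|\nabla\chi\|^2+\langle V(1-P)(\chi-h),\chi-h\rangle
\]
has a minimizer $\chi\in X_e$. It solves $\Delta\chi=Vv$ with $v=(1-P)(\chi-h)$, and so it decays exponentially. Put $h_*=\chi-v=h+P(\chi-h)$. Then $Dh_*=\phi_0$, and in particular $h_*\ne0$.

A finite-energy solution of the linearized equation obeys
\begin{equation}\label{moment}
\frac{d}{dt}\langle q,\zeta\rangle=\langle q-V\phi,D\zeta\rangle
\end{equation}
whenever $\zeta\in L^2$ and $D\zeta\in L^2\cap L^{6/5}$. Taking $\zeta=h_*$ and using Eq.~(\ref{zero}), we see that $\langle q,h_*\rangle$ is conserved. For $\zeta=(\lambda+D)^{-1}v$, the right side of Eq.~(\ref{moment}) is
\[
-\langle q,h_*\rangle-\langle q-V\phi,\lambda(\lambda+D)^{-1}v\rangle .
\]
Suppose that $\|q\|+\|\nabla\phi\|$ is bounded in time. By Eq.~(\ref{erg}), the second term is then uniformly small for small $\lambda$. Since $\langle q,\zeta\rangle$ is bounded, the first term must vanish. The same argument applies to the twisting component of any solution.

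\emph{Hence, for every linear perturbation of the basic soliton with $\langle q(0),h_*\rangle\ne0$, the twisting component is unbounded in the norm $\|q\|+\|\nabla\phi\|$.} Translations of the soliton do not contribute to this component.

\section{Criterion for exponential growth}

In this section we allow slightly deformed basic solitons $\Psi=xf(\rho,z)$, which will be constructed in Sec.~V. The function $f$ is even in $z$ and solves Eq.~(\ref{feq}). Here $V$ is a negative even function of $z$ in the bounded core $\mathcal C=\{f<0\}$, and $V=\varkappa^2$ outside. We assume Eq.~(\ref{coer}) with $\mathcal C$ in place of $B$. Equation (\ref{h}) still holds with $\phi_0=zf_y\in X_o$, but $\mathcal H\phi_0$ need not vanish.

We use Lin's dispersion operators \cite{Lin} and eliminate one block, as Lin and Strauss did for plasma equilibria \cite{LS}. A mode with growth rate $\lambda>0$ is a solution, for $m=0$, of
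\begin{equation}\label{disp}
-\Delta\Phi+m\Phi+V(\lambda+D)^{-1}D\Phi=0 .
\end{equation}
At first we take a small $m>0$, to control long waves. Write $(\lambda+D)^{-1}D=E_\lambda+O_\lambda$, where
\[
E_\lambda=\frac{-D^2}{\lambda^2-D^2},\qquad O_\lambda=\frac{\lambda D}{\lambda^2-D^2}.
\]
The operator $E_\lambda$ preserves parity in $y$ and satisfies $0\le E_\lambda\le1$. The operator $O_\lambda$ is skew and reverses that parity.

Since $E_\lambda(z1_{\mathcal C})=0$, the form
\[
a_\lambda[\chi]=\|\nabla\chi\|^2+m\|\chi\|^2+\langle VE_\lambda\chi,\chi\rangle
\]
is coercive on $X_e$ by Eq.~(\ref{coer}). We can therefore define on $X_o$ the quadratic form
\[
s_\lambda[\phi]=a_\lambda[\phi]-\min_{\chi\in X_e}\big\{a_\lambda[\chi]+2\langle VO_\lambda\phi,\chi\rangle\big\}.
\]
If $\phi$ is in the kernel of $s_\lambda$ and $\chi$ is the minimizer, then $\Phi=\phi+\chi$ solves Eq.~(\ref{disp}). Indeed, the equations for $\phi$ and $\chi$ are its odd and even parts in $y$.

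Write $s_\lambda=p_\lambda-c_\lambda$, where $c_\lambda[\phi]=\langle|V|E_\lambda\phi,\phi\rangle_{\mathcal C}$. The form $c_\lambda$ is compact in $H^1$, and
\[
p_\lambda[\phi]\ge\|\nabla\phi\|^2+m\|\phi\|^2,\quad c_\lambda[\phi]\le C\lambda^{-2}\|\nabla\phi\|^2 .
\]
Both forms are norm continuous in $\lambda>0$. Hence $\max c_\lambda/p_\lambda$ is continuous, and it is less than one at some large $\lambda_1$ independent of $m$. If $s_{\lambda_0}$ takes a negative value, this maximum equals one at some $\lambda\in(\lambda_0,\lambda_1)$. There Eq.~(\ref{disp}) has a nonzero solution.

Multiplying Eq.~(\ref{disp}) by this solution gives
\[
\|\nabla\Phi\|^2+m\|\Phi\|^2\le C\|\Phi\|_{\mathcal C}^2 .
\]
We normalize $\|\Phi\|_{\mathcal C}=1$ and let $m\to0$ with $\lambda_0$ fixed. Along a subsequence, $\lambda$ converges, $\nabla\Phi$ converges weakly, $\Phi$ converges strongly in $L^2(\mathcal C)$, and $m\Phi\to0$. The limit is a nonzero solution with $m=0$. For it $q=\Delta\Phi\in L^2$ and $Lq=\lambda q$.

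It remains to find a negative direction. From $\phi_0=Dh$ we obtain
\[
O_\lambda\phi_0=-\lambda E_\lambda h,\quad
\langle V(1-E_\lambda)\phi_0,\phi_0\rangle=\lambda^2\langle VE_\lambda h,h\rangle .
\]
Replacing $\chi$ by $\lambda\chi$ in the definition of $s_\lambda$ then gives
\[
s_\lambda[\phi_0]\le\mathcal H[\phi_0]-\lambda^2M_\lambda+m\|\phi_0\|^2,
\]
where
\begin{equation}\label{M}
M_\lambda=\inf_{\chi\in X_e}\big\{\|\nabla\chi\|^2+\langle VE_\lambda(\chi-h),\chi-h\rangle\big\}.
\end{equation}
\emph{Consequently, if}
\begin{equation}\label{crit}
\mathcal H[\phi_0]<\lambda_0^2M_{\lambda_0}
\end{equation}
\emph{for some $\lambda_0>0$, there is a purely growing twisting mode of finite energy and enstrophy, with growth rate $\lambda\ge\lambda_0$.}

Let $A^2=\int_{\mathcal C}|V|h^2d^3r$. By Eq.~(\ref{coer}), the functional in Eq.~(\ref{M}), even without its nonnegative exterior term, is at least
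\begin{equation}\label{low}
\|\nabla\chi\|^2-\big(\sqrt\vartheta\,\|\nabla\chi\|+A\big)^2\ge-\frac{A^2}{1-\vartheta}.
\end{equation}

\section{Exponentially unstable solitons}

We first consider the basic soliton itself, for which $\mathcal H[\phi_0]=0$. In $B$, the function $h+z\ln|x|=z\ln|\Psi|$ belongs to $\ker D$. We may therefore replace $h$ by $-z\ln|x|+cz$ in the interior term of Eq.~(\ref{M}), and then use $E_\lambda\le1$. This leads to the functional
\begin{multline}\label{Q}
Q[\chi]=\|\nabla\chi\|^2+\varkappa^2\|\chi-h\|_{r>1}^2\\
-k^2\min_c\big\|\chi+z\ln|x|-cz\big\|_B^2 .
\end{multline}
The Appendix shows that $Q>0$ on $X_e$ when $\varkappa\ge20$.

We claim that $M_\lambda>0$ for small $\lambda$ in this case. Otherwise there are $\lambda_n\to0$ and $\chi_n$ for which the functional in Eq.~(\ref{M}) is at most $1/n$. By Eq.~(\ref{low}), both $\|\nabla\chi_n\|$ and the exterior term are bounded. Along a subsequence, $\nabla\chi_n\rightharpoonup\nabla\chi$ and $\chi_n\to\chi$ locally in $L^2$.

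With $v_n=(\chi_n-h)1_{r>1}$, the exterior term equals
\[
\varkappa^2\|v_n-\lambda_n(\lambda_n+D)^{-1}v_n\|^2 .
\]
The sequence $v_n$ is bounded in $L^6$. Applying Eq.~(\ref{erg}) to test functions supported in $r>1$, we see that the function under the norm converges weakly to $(\chi-h)1_{r>1}$. Lower semicontinuity gives $\chi\in X_e$ and $Q[\chi]\le0$, a contradiction.

\emph{Thus, by Eq.~(\ref{crit}), the basic soliton has an exponentially growing twisting mode whenever}
\begin{equation}\label{slow}
\varkappa\ge20,\quad\text{that is,}\quad 0<|u|\le wa^2/400 .
\end{equation}

Next we fix an arbitrary $\varkappa>0$ and deform the basic soliton, keeping its velocity. Let $g(z)$ be any smooth even function. We seek a solution of Eq.~(\ref{feq}) with
\begin{equation}\label{Veps}
V=-k^2-\varepsilon g(z)\quad\text{in }\mathcal C=\{f<0\}
\end{equation}
and $V=\varkappa^2$ outside. Then $\Delta\psi_s+\varkappa^2x=V\Psi$ is continuous and constant along streamlines, so $\psi_s=x(f-1)$ is an exact soliton.

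We work in $\mathbb R^5$, as is done for Hill's vortex \cite{AF}. For $F=1-f$ the problem reads
\begin{equation}\label{fix}
F=(\varkappa^2-\Delta_5)^{-1}\big[(\varkappa^2+k^2+\varepsilon g)(F-1)_+\big].
\end{equation}
Restrict the source to $r\le2$, and consider continuous functions on this ball that are axisymmetric and even in $z$. The inverse operator maps $L^6$ into $W^{2,6}\subset C^1$. For the spherical solution $F_0$, the set $\{|F_0-1|\le\eta\}$ has measure $O(\eta)$. The right side of Eq.~(\ref{fix}) is therefore strictly differentiable at $F=F_0$, $\varepsilon=0$, with a compact derivative.

A null vector of the linearized problem is a decaying solution of $(-\Delta_5+V)G=0$ containing only 5D harmonics of even degree. Degree zero was excluded in Sec.~III. In degree one there is the positive solution $f'$, so the operator is strictly positive in all higher degrees. There is thus no null vector, and the contraction principle gives a solution $F=F_0+O(\varepsilon)$ for small $\varepsilon$. By the maximum principle, $F<1$ for $r\ge2$, so the restriction of the source has no effect.

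The source is Lipschitz, and hence $F\in C^2$. The difference $F-F_0$ is $O(\varepsilon)$ in $W^{2,6}(\mathbb R^5)$, with an exponentially decaying $O(\varepsilon)$ tail. The measures $d^3r$ and $\rho^{-2}d^5r$ agree on axisymmetric functions up to a constant, and $\rho^{-2}\in L^{3/2}_{\rm loc}(\mathbb R^5)$. H\"older's inequality then gives
\begin{equation}\label{close}
\|zf_y-yf_z\|_{H^1(\mathbb R^3)}=O(\varepsilon).
\end{equation}
The convergence in $C^1$ shows that $A$ stays bounded and that $V1_{\mathcal C}\to-k^21_B$ in $L^{3/2}$. By the Sobolev inequality, Eq.~(\ref{coer}) persists with a fixed $\vartheta<1$.

The deformed potential is still axisymmetric, so $\mathcal H(yf)=\varkappa^2y$ remains true. Differentiation in $z$ now gives
\[
\mathcal H(yf_z)=\varepsilon g'(z)\,yf\,1_{\mathcal C}.
\]
We multiply by $yf_z$ and integrate by parts, using $f=0$ on $\partial\mathcal C$:
\[
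\mathcal H[yf_z]=-\frac\varepsilon2\int_{\mathcal C}g''(z)\,y^2f^2\,d^3r .
\]
Together with Eq.~(\ref{close}), these two identities yield
\begin{equation}\label{Ig}
\mathcal H[\phi_0]=-\tfrac12\varepsilon I_g+O(\varepsilon^2),\quad I_g=\int_Bg''\Psi^2d^3r,
\end{equation}
where $\Psi$ is that of the spherical soliton. Since $M_\lambda$ is bounded below by Eq.~(\ref{low}), the criterion (\ref{crit}) holds with $\lambda_0=c\sqrt{|\varepsilon|}$ and a small $c>0$, provided $\varepsilon I_g>0$.

\emph{Thus, for every $\varkappa>0$, every smooth even $g$ and all small $\varepsilon$ with $\varepsilon I_g>0$, the soliton (\ref{Veps}) has a growing twisting mode with $\lambda\ge c\sqrt{|\varepsilon|}$.} One example is $g=z^2$ with $\varepsilon>0$.

Finally, we show that the spherical soliton has no such mode in the limit $\varkappa=0$, where $k=\Lambda_1$ and $V=-k^21_B$. This is a 3D analog of the result of Ref.~\cite{LSZ}, and we allow any $\mu$. Suppose that $Lq=\lambda q$ with $q\in L^2$ and $\mathrm{Re}\,\lambda>0$. Then $q$ is supported in $B$, and
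\[
\lambda q=-D\sigma,\qquad \sigma=(q+k^2\phi)1_B .
\]
The number $\langle q,\sigma\rangle=\|q\|^2-k^2\|\nabla\phi\|^2$ is real, while $\langle D\sigma,\sigma\rangle$ is imaginary. Therefore $\|q\|=k\|\nabla\phi\|$.

Testing the equation with $1$ and $z$ gives $\int q=\int zq=0$. Since $q_s=V\Psi$, we have $k^2\int_B\phi\nabla\Psi=-\int q\nabla\psi_s$, and so $\int\sigma\nabla\Psi=0$. Testing with $x$ and $y$ now gives $\int xq=\int yq=0$. By Eqs.~(\ref{P1}) and (\ref{P2}), there is an affine function $p$ with $k\|\phi-p\|_B\le\|\nabla\phi\|$. Then
\[
\|\nabla\phi\|^2=-\langle q,\phi-p\rangle\le\|q\|\,\|\phi-p\|_B\le\|\nabla\phi\|^2 .
\]
Equality forces $\sigma=k^2p1_B$. Hence $\lambda q$ is a combination of $\partial_xq_s$ and $\partial_yq_s$. These lie in $\ker L$, so $q=0$.

\section{Nonlinear instability}

We now consider weak solutions of Eq.~(\ref{pert}) with $\nabla\phi$ bounded in $H^1$ on finite time intervals. They obey
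\begin{equation}\label{ens}
\frac{d}{dt}\|q\|^2=2\langle Kq,q\rangle .
\end{equation}
This follows from the DiPerna--Lions theorem \cite{DL}: an $L^2$ solution of a transport equation with an $L^2$ source satisfies the usual $L^2$ balance if the velocity is divergence free and is a constant plus an $H^1$ field. Such solutions exist for all time by the Galerkin method, using Eq.~(\ref{ens}) and $d\|\nabla\phi\|^2/dt\le C\|\nabla\phi\|^2$. Uniqueness will not be needed.

We measure the distortion of the soliton in the energy norm, modulo translations:
\[
d=\inf_{\mathbf s\in\mathbb R^3}\|\nabla\psi-\nabla\psi_s(\cdot+\mathbf s)\| .
\]
For plane flows, the passage from linear to nonlinear instability was made in Ref.~\cite{BGS}. Here we use an invariant cone, as in Ref.~\cite{Henry}, together with two limiting statements.

First, let $q_n$ be solutions with $\delta_n=\|q_n(0)\|\to0$. Put $v_n=q_n/\delta_n$ and $\ell_n=e^{tL}v_n(0)$. For fixed $T$,
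\begin{equation}\label{lin}
v_n(T)-\ell_n(T)\rightharpoonup0,\qquad\|v_n(T)\|-\|\ell_n(T)\|\to0 .
\end{equation}
Indeed, both sequences are bounded on $[0,T]$ by Eq.~(\ref{ens}). The nonlinear term in the equation for $v_n$, tested with $\zeta\in\mathcal D$, is at most
\[
\|v_n\|\,\|\nabla\phi_n\|_{L^6}\|\nabla\zeta\|_{L^3}=O(\delta_n).
\]
By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $v_n(t)$ and $\ell_n(t)$ converge weakly for all $t$. The limits solve the linear equation with the same data, so they coincide. As $K$ is compact, $\langle Kv_n,v_n\rangle$ and $\langle K\ell_n,\ell_n\rangle$ have the same limit. Integration of Eq.~(\ref{ens}) gives the second relation in Eq.~(\ref{lin}).

Second, if $\delta_n\to0$ and $q_n/\delta_n\rightharpoonup v$, then
\begin{equation}\label{dist}
\liminf\frac{d_n}{\delta_n}\ge\min_{\mathbf s}\|\nabla\Delta^{-1}(v-\mathbf s\cdot\nabla q_s)\| .
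\end{equation}
To see this, we may assume $d_n=O(\delta_n)$. The norm of $\nabla\psi_s(\cdot+\mathbf s)-\nabla\psi_s$ in $L^2+L^6$ is at least $c\min(|\mathbf s|,1)$, so the optimal shifts are $O(\delta_n)$. Expanding $q_s$ to first order in the shift and using lower semicontinuity gives Eq.~(\ref{dist}).

Now let $L$ have an eigenvalue $\lambda>0$, and put $U=e^L$. This operator differs from the unitary $e^{L_0}$ by a compact one. Its spectrum outside the unit circle thus consists of isolated eigenvalues of finite multiplicity. Choose a circle of radius $R\in(1,e^\lambda)$ that avoids the spectrum, and let $\Pi$ be the spectral projection for its exterior. Then $\Pi\neq0$ has finite rank, and $\Pi\nabla q_s=0$. For a large integer $T$,
\[
\|U^T\Pi v\|\ge4R^T\|\Pi v\|,\quad\|U^T(1-\Pi)v\|\le R^T\|v\| .
\]
Hence $U^T$ maps the cone $\|v\|\le2\|\Pi v\|$ into the narrower cone $\|v\|\le\frac32\|\Pi v\|$, and it multiplies $\|\Pi v\|$ by at least four.

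By Eq.~(\ref{lin}), there is an $\eta>0$ with the following property. If $q(t)$ is in the wider cone and $\|q(t)\|\le\eta$, then $q(t+T)$ is in that cone and $\|\Pi q(t+T)\|\ge2\|\Pi q(t)\|$.

A weak limit of unit vectors of the cone has $\|\Pi v\|\ge1/2$, so it is not of the form $\mathbf s\cdot\nabla q_s$. After decreasing $\eta$, Eq.~(\ref{dist}) therefore gives $d\ge c\|q\|$ for all $q$ in the cone with $\|q\|\le e^{T\|K\|}\eta$.

The cone has interior points, and so it contains $\Delta\varphi\neq0$ for some $\varphi\in C_c^\infty$. We start from $\phi(0)=\delta\varphi$ and iterate until $\|q\|$ first exceeds $\eta$.

\emph{Thus the solitons (\ref{slow}), and the solitons (\ref{Veps}) with small $\varepsilon$ and $\varepsilon I_g>0$, are orbitally unstable. For all small $\delta>0$, every solution with $\psi(0)=\psi_s+\delta\varphi$ reaches the fixed distance $d\ge c\eta$ in a time $O(|\ln\delta|)$.}

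A weaker conclusion holds for all the solitons of Sec.~III. Choose $\zeta\in C_c^\infty$ with $\langle\zeta,\nabla q_s\rangle=0$ and $\langle\zeta,\Delta\phi_0\rangle=1$. Given $T$, choose $\varphi\in C_c^\infty$ within distance one of $zG$ in $H^2$, and so close that $\|e^{TL}\Delta(\varphi-zG)\|\le1$. For $\phi(0)=\delta\varphi$, Eqs.~(\ref{secular}), (\ref{lin}) and (\ref{dist}) give
\[
\liminf_{\delta\to0}d(T)/\delta\ge(T-C)/\|\nabla\zeta\|,
\]
with $C$ independent of $T$. \emph{Hence no estimate $\sup_td(t)\le C\|\phi(0)\|_{H^2}$ holds for small smooth perturbations, whatever the values of $\varkappa>0$ and $\mu$.}

\section{Conclusion}

The spherical vortex dipole solitons with continuous vorticity have a neutral twisting mode, and this mode grows secularly for all values of the parameters. For the basic soliton with $\varkappa\ge20$ there is also exponential growth. For every $\varkappa>0$, exponential growth appears after an arbitrarily small deformation of the soliton. In both cases the nonlinear equation has solutions that start arbitrarily close to the soliton and leave a fixed neighborhood of its translates. The stability of the basic soliton reported in Ref.~\cite{LCEB} therefore does not hold in general.

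The runs displayed there have $\varkappa\approx2.4$ and cover finite times, so they are compatible with slow secular growth. For the exactly spherical soliton with $0<\varkappa<20$ we have proved unbounded amplification, but we have not decided exponential or orbital instability. The constant 20 is only a sufficient bound. Solitons with a monopole part, whose vorticity is discontinuous, are not covered.

The secular solution also applies to the modons of Refs.~\cite{Berestov,L17} with continuous vorticity. There the vorticity contains a screening term $-s\psi$, and the linearized equation is $\partial_t(\Delta-s)\phi=D\mathcal H\phi$. It is solved by Eq.~(\ref{secular}) once $V$ is replaced by $V-s$ on the right side of Eq.~(\ref{G}).

\section{Appendix}

We prove that the functional (\ref{Q}) is positive for $\varkappa\ge20$. With $\mathbf n=\mathbf r/r$, expand in spherical harmonics:
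\[
z\ln|x|=z\big(\ln r-\tfrac43\big)+r\sum_{l=3,5,\dots}Y_l(\mathbf n).
\]
Under the weight $n_z^2$, the variable $t=|n_x|$ has density $\frac32(1-t^2)$ on $(0,1)$. The means of $\ln t$, $\ln^2t$, $(5t^2-1)\ln t$ and $(5t^2-1)^2$ are $-4/3$, $26/9$, $4/5$ and $8/7$. Since $Y_3$ is proportional to $n_z(5n_x^2-1)$, the numbers $N_l=\frac3{4\pi}\int Y_l^2d\Omega$ satisfy
\begin{equation}\label{N}
\sum N_l=\frac{10}9,\quad N_3=\frac{14}{25},\quad\sum\frac{N_l}{l-2}\le\frac{502}{675}<\frac34 .
\end{equation}
Write $\chi_1=zG(r)$. Then $\frac3{4\pi}Q=Q_{\rm ex}+Q_{\rm in}+Q_3$, where $Q_3$ collects the degrees $l\ge3$ and
\begin{align*}
Q_{\rm ex}&=\int_1^\infty\big[G'^2+\varkappa^2(G-\ln f)^2\big]r^4dr,\\
Q_{\rm in}&=\int_0^1G'^2r^4dr-k^2\min_c\int_0^1(G+\ln r-c)^2r^4dr .
\end{align*}

To estimate $Q_{\rm ex}$, put $S=f(1-f)$. Integration by parts gives
\[
\int_1^\infty\big[G'S+(G-\ln f)S'\big]dr=\int_0^1(1-f)\,df=\frac12 .
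\]
For $r\ge1$ we have $f'=\beta(1-f)$, with $\beta=\varkappa+2/r+1/[r(1+\varkappa r)]$. Since $\beta r^{-4}\le b\le\beta r^4$, changing the variable to $f$ yields
\[
\int_1^\infty\frac{S^2}{r^4}dr\le\frac1{12b},\qquad\int_1^\infty\frac{S'^2}{r^4}dr\le\frac b6 .
\]
Let $\alpha=\varkappa/b$. For $\varkappa\ge20$ we have $\alpha>0.9$ and $\tau=\alpha\varkappa>18$. The Cauchy--Schwarz inequality and $b-\varkappa>2$ give
\begin{equation}\label{ex}
Q_{\rm ex}\ge\frac{3\tau}{2+\alpha^2}=\tau+\frac{(b-\varkappa)\alpha^2(1+\alpha)}{2+\alpha^2}>\tau+1 .
\end{equation}

To estimate $Q_{\rm in}$, let $\xi$ be the distance of $G$ from the constants in $L^2((0,1),r^4dr)$. The corresponding distance for $\ln r$ is $125^{-1/2}$. The Neumann inequality used for Eq.~(\ref{P2}) gives
\[
Q_{\rm in}\ge\Lambda_2^2\xi^2-k^2\big(\xi+125^{-1/2}\big)^2\ge-\frac{\Lambda_2^2k^2}{125(\Lambda_2^2-k^2)} .
\]
The ratio $kj_3(k)/j_2(k)$ is the sum of $2k^2/(\Lambda^2-k^2)$ over the positive zeros $\Lambda$ of $j_2$, and all terms are positive. By Eq.~(\ref{match}),
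\begin{equation}\label{in}
Q_{\rm in}\ge-\frac{\Lambda_2^2}{250}(5+\tau)>-0.133\,(5+\tau).
\end{equation}

To estimate $Q_3$, note that $\gamma=f'/r$ is positive and decreasing, and that it solves $\gamma''+6\gamma'/r=V\gamma$. In degree $l$, the operator $\mathcal H$ maps $r^l\gamma$ to $(l-2)Wr^l\gamma$, where $W=-2\gamma'/(r\gamma)>0$. Because $r^l\gamma>0$, the ground-state representation gives
\[
\mathcal H[\chi_l]\ge(l-2)\int W\chi_l^2\,d^3r .
\]
The part of $Q$ of degree $l$ is
\[
\mathcal H[\chi_l]-2k^2\langle\chi_l,rY_l\rangle_B-k^2\|rY_l\|_B^2 .
\]
Completing the square and using Eq.~(\ref{N}), we find
\[
Q_3\ge-k^2\Big[\frac29+\frac34\int_0^1\frac{k^2r^4}{W}\,dr\Big].
\]
In $B$ one has $2k^2/W=7-Z(kr)$, where $Z(x)=xj_4(x)/j_3(x)$. This function solves $xZ'=x^2-7Z+Z^2$. Its series in $x^2$ therefore has positive coefficients, and it converges for $x<\Lambda_3$. Thus
\[
Z(x)\ge\frac{x^2}9+\frac{x^4}{891}+\frac{2x^6}{104247}.
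\]
With $s=k^2$ this gives
\[
-Q_3\le\frac{2s}9+\frac{3s}8\Big(\frac75-\frac s{63}-\frac{s^2}{8019}-\frac{2s^3}{1146717}\Big).
\]
The right side is concave for $s\ge0$. At $s=33.22$ its derivative exceeds $0.1$ and its value is below $15.75$. Since $k^2<33.22$, we have $Q_3>-15.75$. Adding Eqs.~(\ref{ex}) and (\ref{in}), we obtain
\[
\frac3{4\pi}Q>0.867\,\tau-15.415>0.19 .
\]

\begin{thebibliography}{99}
\bibitem{Jeans} J. H. Jeans, \emph{Astronomy and Cosmogony} (Cambridge University Press, Cambridge, 1929).
\bibitem{Dolotin} V. V. Dolotin and A. M. Fridman, Sov. Phys. JETP \textbf{72}, 1 (1991).
\bibitem{LR} V. D. Larichev and G. M. Reznik, Dokl. Akad. Nauk SSSR \textbf{231}, 1077 (1976).
\bibitem{Berestov} A. L. Berestov, Izv. Akad. Nauk SSSR, Fiz. Atmos. Okeana \textbf{15}, 648 (1979).
\bibitem{L17} V. M. Lashkin, Phys. Rev. E \textbf{96}, 032211 (2017).
\bibitem{Viudez} A. Vi\'udez, J. Fluid Mech. \textbf{868}, R1 (2019).
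\bibitem{LCEB} V. M. Lashkin, O. K. Cheremnykh, Z. Ehsan, and N. Batool, Phys. Rev. E \textbf{107}, 024201 (2023); arXiv:2212.11330.
\bibitem{LC24} V. M. Lashkin and O. K. Cheremnykh, arXiv:2402.07479.
\bibitem{Nycander} J. Nycander, Phys. Fluids A \textbf{4}, 467 (1992).
\bibitem{Swaters} G. E. Swaters, Stud. Appl. Math. \textbf{112}, 235 (2004).
\bibitem{Davies} J. Davies, G. G. Sutyrin, and P. Berloff, Phys. Fluids \textbf{35}, 041707 (2023); J. Davies, I. Shevchenko, P. Berloff, and G. G. Sutyrin, Physica D \textbf{460}, 134068 (2024).
\bibitem{Crowe} M. N. Crowe and G. G. Sutyrin, arXiv:2410.14402.
\bibitem{Abe} K. Abe and K. Choi, Arch. Ration. Mech. Anal. \textbf{244}, 877 (2022); K. Abe, K. Choi, I.-J. Jeong, and G. Qin, arXiv:2609.33578.
\bibitem{LSZ} Z. Li, P. Song, and T. Zhou, arXiv:2605.01491.
\bibitem{NV} F. P. Numero and P. Ventura, arXiv:2606.09775.
\bibitem{BC} P. Billant and J.-M. Chomaz, J. Fluid Mech. \textbf{419}, 29 (2000).
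\bibitem{Lin} Z. Lin, Commun. Math. Phys. \textbf{246}, 87 (2004).
\bibitem{LS} Z. Lin and W. A. Strauss, Commun. Pure Appl. Math. \textbf{60}, 724 (2007).
\bibitem{AF} C. J. Amick and L. E. Fraenkel, Arch. Ration. Mech. Anal. \textbf{92}, 91 (1986).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Invent. Math. \textbf{98}, 511 (1989).
\bibitem{BGS} C. Bardos, Y. Guo, and W. Strauss, Chin. Ann. Math. B \textbf{23}, 149 (2002); Z. Lin, Int. Math. Res. Not. \textbf{2004}, 2147 (2004).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
\end{thebibliography}

\end{document}
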